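\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{colonequals}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremintro}{Theorem}
\newtheorem{conjintro}{Conjecture}

\title{Small generators of symmetric and alternating extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

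\begin{abstract}
Amoroso proved that the two classical kinds of generators of a Galois
extension of $\Q$ with group $S_n$ have Weil height tending to infinity
with $n$, and conjectured that the same is true of all generators. Jenvrin
extended these lower bounds to the alternating group $A_n$. We disprove the
conjecture and its alternating analogue. For every $n\ge2$, the splitting
field of $x^n-x-1$ has an explicit generator of height less than $3$.
Moreover, for each of the two families of groups, every real number
$\ge 7\zeta(3)/2\pi^2$ is the limit of the heights of a sequence of
generators.
\end{abstract}

\maketitle

\section*{Introduction}

Lehmer's problem asks whether the absolute logarithmic Weil height of a
nonzero algebraic number $\alpha$ of degree $d$, other than a root of unity,
satisfies $h(\alpha)\ge c/d$ for an absolute constant $c>0$. Much more is
true when $\Q(\alpha)/\Q$ is Galois. In that case Amoroso and
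David~\cite{amoroso_david} proved Lehmer's bound, and Amoroso and
Masser~\cite{amoroso_masser} improved it to
$h(\alpha)\ge c(\varepsilon)d^{-\varepsilon}$ for every $\varepsilon>0$. For
abelian extensions, Amoroso and Dvornicich~\cite{amoroso_dvornicich} obtained
$h(\alpha)\ge(\log 5)/12$, and Smyth has asked whether some positive constant
works for all Galois extensions, see \cite{amoroso,jenvrin}.

Cyclotomic fields show that no lower bound for abelian extensions can grow
with the degree. For the full symmetric group a different behavior was
expected.

\begin{conjintro}[Amoroso \cite{amoroso}]\label{conj}
There is a function $c(n)$ tending to infinity with $n$ such that
$h(\alpha)\ge c(n)$ whenever $\Q(\alpha)/\Q$ is Galois with group $S_n$.
\end{conjintro}

Such an extension is the splitting field of a polynomial of degree $n$, with
roots $x_1,\dots,x_n$ say, and the classical generators are
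\[
x_1^{a_1}\cdots x_n^{a_n}\qquad\text{and}\qquad a_1x_1+\dots+a_nx_n
\]
with distinct integers $a_i$. Smyth considered the generator
$x_1x_2^2\cdots x_{n-1}^{n-1}$ of the splitting field of $x^n-x-1$ and asked
about the behavior of its height. In answer, Amoroso~\cite{amoroso} showed
that generators of the first kind have height at least $n^{1/2-o(1)}$ when
the $x_i$ are units, and that the height of generators of the second kind
grows at least logarithmically in $n$. Jenvrin~\cite{jenvrin} proved that
both constructions also give heights tending to infinity when the group is
$A_n$. To our knowledge, the question has remained open for arbitrary
generators, for both groups. We settle it in the negative.

\begin{theoremintro}\label{thm intro explicit}
Conjecture~\ref{conj} is false. For every $n\ge2$, the splitting field of
$x^n-x-1$, which has Galois group $S_n$, is generated by an algebraic integer
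of height less than $3$.
\end{theoremintro}

The alternating analogue fails as well. In fact, for both groups the limit
of the heights can be prescribed in a half-line.

\begin{theoremintro}\label{thm intro limits}
Let $G_n=S_n$ for all $n$, or $G_n=A_n$ for all $n$, and let
\[
t\ \ge\ \frac{7\zeta(3)}{2\pi^2}=0.4262\ldots
\]
be a real number. For all large $n$ there is an algebraic number $\alpha_n$
such that $\Q(\alpha_n)/\Q$ is Galois with group $G_n$, and
$h(\alpha_n)\to t$ as $n\to\infty$.
\end{theoremintro}

The idea is to divide the work of distinguishing the $n$ roots among several
monomials. A single monomial needs $n$ distinct exponents, whereas $k$
monomials together need exponents only of size about $n^{1/k}$. As in
\cite{amoroso}, we estimate the height of a monomial by averaging over
permutations of the roots. If all the roots have nearly the same absolute
value at every place, cancellation in this average gives bounded height for
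$k=2$, in the case of $x^n-x-1$, and height tending to zero for $k=3$. It
remains to show that a sum of these monomials has trivial stabilizer. The
usual proof of the primitive element theorem would supply coefficients whose
size depends on $n$. We use instead a congruence for
Theorem~\ref{thm intro explicit}, and Zhang's theorem on small points of
tori for Theorem~\ref{thm intro limits}.

We do not answer Smyth's question on a uniform lower bound, since the heights
that we produce do not tend to zero. Nor do we claim that the constant in
Theorem~\ref{thm intro limits} is the least possible limit. It is the
logarithmic Mahler measure of $1+z_1+z_2+z_3$, and appears because we add
three monomials.

\subsection*{Outline}
In Section~\ref{sec background} we fix notation for heights and recall the
theorems of Zhang and Bilu. In Section~\ref{sec monomials} we define the
spread of a polynomial, show that it controls the heights of monomials in the
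roots, and estimate it for two classes of sparse polynomials. In
Section~\ref{sec relations} we prove a linear independence statement for
small monomials and deduce a criterion for generators,
Proposition~\ref{prop generator}. In Section~\ref{sec alternating} we
construct polynomials of small spread with Galois group $A_n$. The main
results are proved in Section~\ref{sec main}, see Theorems~\ref{thm explicit}
and~\ref{thm limits}.

\section{Heights and small points}\label{sec background}

Let $L/\Q$ be a finite Galois extension with group $G$. We write $\E_\sigma$
for the average over $\sigma\in G$. For each place $p$ of $\Q$, including
$p=\infty$, we fix an extension $|\cdot|_p$ to $L$ of the usual absolute
value. Put $\log^+=\max(\log,0)$. The height of $\beta\in L^\times$ is
\begin{equation}\label{eqn height}
h(\beta)=\sum_p\E_\sigma\log^+|\sigma\beta|_p
=\frac12\sum_p\E_\sigma\bigl|\log|\sigma\beta|_p\bigr|,
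\end{equation}
where the second equality is the product formula. The height is Galois
invariant and satisfies $h(\beta\gamma)\le h(\beta)+h(\gamma)$ and
$h(\beta^j)=|j|\,h(\beta)$. By Kronecker's theorem it vanishes on $L^\times$
exactly at the roots of unity. The height of a point of $\Gm^m(\Qbar)$ is the
sum of the heights of its coordinates.

A \emph{torsion coset} of $\Gm^m$ is a translate of a subtorus, possibly
trivial, by a point of finite order. The results in the rest of this section
are needed only for Theorem~\ref{thm intro limits}.

\begin{theorem}[{Zhang \cite{zhang}, see also \cite[Theorem 4.2.2]{bombieri_gubler}}]\label{thm zhang}
Let $X\subset\Gm^m$ be a closed subvariety defined over $\Qbar$. There is
$\eta>0$ such that every point of $X(\Qbar)$ of height less than $\eta$ lies
on a torsion coset contained in $X$.
\end{theorem}

We will use the following standard consequence.

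\begin{lemma}\label{lem vanishing sum}
For every $m\ge2$ there is $\eta_m>0$ with the following property. If
$y_1,\dots,y_m\in\Qbar^\times$ all have height less than $\eta_m$ and
$y_1+\dots+y_m=0$, then $y_1/y_j$ is a root of unity for some $j\ne1$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm zhang} to $X=\{z_1+\dots+z_m=0\}$. For $\eta_m$ small,
the point $(y_1,\dots,y_m)$ lies on a torsion coset
$(\omega_1,\dots,\omega_m)T\subset X$. If $\chi_i$ is the $i$th coordinate
character of $T$, then $\sum\omega_i\chi_i=0$. Distinct characters are
linearly independent, so $\chi_1=\chi_j$ for some $j\ne1$. Hence
$y_1/y_j=\omega_1/\omega_j$.
\end{proof}

\begin{theorem}[Bilu \cite{bilu}]\label{thm bilu}
Let $P_n\in\Gm^m(\Qbar)$ be a sequence of points whose heights tend to zero.
Suppose that each proper algebraic subgroup contains $P_n$ for only finitely
many $n$. Then for every bounded continuous function
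$\Phi\colon(\C^\times)^m\to\R$, the average of $\Phi$ over the Galois orbit
of $P_n$ tends to the integral of $\Phi$ against the Haar probability measure
of the torus $|z_1|=\dots=|z_m|=1$.
\end{theorem}

Finally, let $\mu$ be the Haar probability measure of
$|z_1|=|z_2|=|z_3|=1$. Jensen's formula and a computation of Smyth, see
\cite[Appendix 1]{boyd}, give
\begin{equation}\label{eqn smyth}
\int\log^+|z_1+z_2+z_3|\,d\mu=\int\log|1+z_1+z_2+z_3|\,d\mu
=\frac{7\zeta(3)}{2\pi^2}.
\end{equation}

\section{Monomials in the roots of a polynomial}\label{sec monomials}

From now on, $f\in\Q[x]$ is a monic irreducible polynomial of degree $n\ge2$,
with roots $x_1,\dots,x_n$, splitting field $L$, and Galois group
$G\subseteq S_n$. For $a\in\Z^n$ we write $x^a=x_1^{a_1}\cdots x_n^{a_n}$.
The group $G$ permutes the coordinates of $\Z^n$ in such a way that
$\sigma(x^a)=x^{\sigma a}$. We let $\Z^n_0$ be the lattice of vectors with
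coordinate sum zero. For $a\in\R^n$, we write $\|a\|$ for the Euclidean norm,
$\|a\|_\infty$ for the maximum norm, and $a^\circ$ for the vector obtained by
subtracting the mean of the coordinates from each coordinate.

\begin{defn}
For a place $p$ of $\Q$, let
$\xi_p=(\log|x_1|_p,\dots,\log|x_n|_p)\in\R^n$. The \emph{spread} of $f$ is
\[
s(f)\colonequals\sum_p\|\xi_p^\circ\|.
\]
\end{defn}

The sum has finitely many nonzero terms. It does not depend on the chosen
extensions of the absolute values, since another choice only permutes the
coordinates of $\xi_p$.

\subsection{Heights of monomials}
The first lemma is the classical formula for the variance of a linear
permutation statistic, cf.\ \cite{hoeffding}.

\begin{lemma}\label{lem variance}
Suppose that $G$ is $2$-transitive. Let $a,\xi\in\R^n$, and assume that at
least one of them has coordinate sum zero. Then
\[
\E_\sigma\Bigl(\sum_ia_i\xi_{\sigma(i)}\Bigr)^2
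=\frac{\|a^\circ\|^2\,\|\xi^\circ\|^2}{n-1}.
\]
\end{lemma}
\begin{proof}
By the assumption, the inner sum is unchanged when $a$ and $\xi$ are replaced
by $a^\circ$ and $\xi^\circ$. So we may suppose that both have sum zero. Then
\[
\E_\sigma\,\xi_{\sigma(i)}^2=\frac{\|\xi\|^2}{n},\qquad
\E_\sigma\,\xi_{\sigma(i)}\xi_{\sigma(j)}=-\frac{\|\xi\|^2}{n(n-1)}
\quad(i\ne j),\qquad \sum_{i\ne j}a_ia_j=-\|a\|^2.
\]
Expanding the square gives
$\|a\|^2\|\xi\|^2\bigl(\frac1n+\frac1{n(n-1)}\bigr)$, which is the stated
value.
\end{proof}

\begin{prop}\label{prop monomials}
Suppose that $G$ is $2$-transitive, and let $a\in\Z^n$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $a\in\Z^n_0$, or if $f(0)=\pm1$, then
\[
h(x^a)\le\frac{\|a^\circ\|}{2\sqrt{n-1}}\,s(f)\le\|a\|_\infty\,s(f).
\]
\item If $s(f)>0$ and $0\ne a\in\Z^n_0$, then $x^a$ is not a root of unity.
\end{enumerate}
\end{prop}
\begin{proof}
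If $f(0)=\pm1$, then each $\xi_p$ has sum zero. So under either hypothesis of
(i), Lemma~\ref{lem variance} gives
\begin{equation}\label{eqn second moment}
\E_\sigma\bigl(\log|\sigma(x^a)|_p\bigr)^2
=\frac{\|a^\circ\|^2\,\|\xi_p^\circ\|^2}{n-1}.
\end{equation}
The first inequality in (i) follows from \eqref{eqn height} and the
Cauchy--Schwarz inequality. The second follows from
$\|a^\circ\|\le\sqrt n\,\|a\|_\infty$. In (ii), the right side of
\eqref{eqn second moment} is positive for some $p$, while the left side
vanishes for a root of unity.
\end{proof}

\begin{remark}\label{rem positive spread}
If $n\ge5$ and $G\supseteq A_n$, then $s(f)>0$. Otherwise every ratio
$x_i/x_j$ would have height zero, and so would be a root of unity. Some
positive power of $x_1$ would then be rational, and $G$ would be solvable.
\end{remark}

\subsection{The spread of sparse polynomials}
We begin with $x^n-x-1$. For every $n\ge2$, this polynomial is irreducible by
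Selmer~\cite{selmer} and has Galois group $S_n$ by Osada~\cite{osada}.

\begin{lemma}\label{lem selmer}
For $f=x^n-x-1$ we have $0<s(f)\le2/\sqrt n$.
\end{lemma}
\begin{proof}
The roots are units with product $\pm1$. Thus $s(f)=\|\xi_\infty\|$, and this
is positive because $f$ has a real root greater than $1$. Put
$r_i=|1+x_i|_\infty$. Since $x_i^n=1+x_i$, we have
\[
s(f)^2=\frac1{n^2}\sum_i(\log r_i)^2.
\]

If $|x_i|_\infty>1$, then $|x_i|_\infty^2\le1+|x_i|_\infty$. Hence
$r_i\le(3+\sqrt5)/2<e$ for all $i$, and the indices with $r_i\ge1$ contribute
at most $n$ to the sum.

For the remaining indices, consider the polynomial $(z-1)^n-z$, whose zeros
are the $1+x_i$. It has absolute value $1$ at the origin. On the circle
$|z|=R$ its absolute value is at most
$(1+R)^n+R\le(1+R)^{n+1}\le e^{(n+1)R}$. Jensen's formula therefore gives
\[
\sum_i\log^+(R/r_i)\le(n+1)R.
\]
Integrating against $dR/R$ over $0<R<1$, we obtain
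$\frac12\sum_{r_i<1}(\log r_i)^2\le n+1$. Altogether
$\sum_i(\log r_i)^2\le3n+2\le4n$.
\end{proof}

For the alternating group we will need polynomials with growing coefficients.
Their spread is still small if the middle exponents stay away from $0$
and~$n$.

\begin{lemma}\label{lem quadrinomial}
Let $f=x^n+c_2x^{e_2}+c_1x^{e_1}+c_0$, where the $c_i$ are nonzero rational
numbers of height at most $B$, and $0<g\le e_1<e_2\le n-g$. Then
\[
s(f)\le\frac{\sqrt n}{g}\,(12B+\log3).
\]
\end{lemma}
\begin{proof}
Put $B_p=\max_i\bigl|\log|c_i|_p\bigr|$, so that $\sum_pB_p\le6B$ by
\eqref{eqn height}. Let $\delta_\infty=\log3$, and let $\delta_p=0$ for
finite $p$. Let $z$ be a root of $f$. If $|z|_p\ge1$, then comparing the
leading term with the other three gives
\[
|z|_p^n\le e^{\delta_p+B_p}|z|_p^{n-g}.
\]
If $|z|_p<1$, then comparing the constant term with the other three gives
\[
e^{-B_p}\le e^{\delta_p+B_p}|z|_p^{g}.
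\]
In both cases $\bigl|\log|z|_p\bigr|\le(2B_p+\delta_p)/g$. Thus
$\|\xi_p^\circ\|\le\|\xi_p\|\le\sqrt n\,(2B_p+\delta_p)/g$, and we sum
over~$p$.
\end{proof}

\section{Linear relations among small monomials}\label{sec relations}

Throughout this section we assume that $n\ge5$ and $G\supseteq A_n$. By
Proposition~\ref{prop monomials}(ii) and Remark~\ref{rem positive spread}, a
vector $a\in\Z^n_0$ is determined by the class of $x^a$ modulo roots of
unity.

\subsection{Linear independence}
For $I\subseteq\{1,\dots,n\}$, put $F_I=\Q(x_i:i\in I)$. We say that
$a,b\in\Z^n$ are \emph{$I$-equivalent} if $a-b$ is constant on the complement
of $I$. In that case $x^a/x^b\in F_I$, since $x_1\cdots x_n$ is rational. We
show that this accounts for all short linear relations over $F_I$ among
monomials of small height. As is usual for linear equations in multiplicative
groups, we eliminate the coefficients with a determinant.

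\begin{prop}\label{prop independence}
For every $m\ge2$ there is $\varepsilon_m>0$, depending only on $m$, with the
following property. Suppose that $n-|I|>\max(m!,4)$. Let
$a^{(1)},\dots,a^{(m)}\in\Z^n_0$ be pairwise $I$-inequivalent vectors with
$h(x^{a^{(j)}})<\varepsilon_m$ for all $j$. Then
$x^{a^{(1)}},\dots,x^{a^{(m)}}$ are linearly independent over $F_I$.
\end{prop}
\begin{proof}
Take $\varepsilon_m=\eta_{m!}/m$, with $\eta_{m!}$ as in
Lemma~\ref{lem vanishing sum}. Put $N=n-|I|$, and let $H\cong A_N$ be the
pointwise stabilizer of $I$ in $A_n$. It fixes $F_I$.

Suppose that the monomials are linearly dependent over $F_I$. Then for every
$(\tau_1,\dots,\tau_m)\in H^m$,
\[
0=\det\bigl(x^{\tau_ia^{(j)}}\bigr)_{i,j}
=\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\,x^{\sum_i\tau_ia^{(\pi(i))}}.
\]
Each of the $m!$ terms has height less than $\eta_{m!}$. By
Lemma~\ref{lem vanishing sum}, the term of the identity permutation agrees
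with another term up to a root of unity. So there is $\pi\ne\mathrm{id}$ with
\begin{equation}\label{eqn coincidence}
\sum_{i=1}^m\tau_i\bigl(a^{(i)}-a^{(\pi(i))}\bigr)=0.
\end{equation}

Now fix $\pi\ne\mathrm{id}$ and choose $i$ with $\pi(i)\ne i$. The vector
$a^{(i)}-a^{(\pi(i))}$ is not constant on the complement of $I$, so its
stabilizer is a proper subgroup of $H$. As $N\ge5$, this subgroup has index
at least $N$. Once the $\tau_j$ with $j\ne i$ are chosen,
\eqref{eqn coincidence} confines $\tau_i$ to at most one coset of this
subgroup. Thus \eqref{eqn coincidence} holds for a proportion at most $1/N$
of $H^m$. Since $m!<N$, some element of $H^m$ satisfies
\eqref{eqn coincidence} for no $\pi\ne\mathrm{id}$, a contradiction.
\end{proof}

\subsection{Sums of three monomials}\label{subsec three}
Let $q=\lceil n^{1/3}\rceil$. We choose $n$ distinct points
$(a_i,b_i,c_i)\in\Z^3$ as follows. The first two are
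\[
(a_1,b_1,c_1)=(0,3q,7q),\qquad(a_2,b_2,c_2)=(0,-3q,-7q).
\]
The other $n-2$ form any subset of $[-q,q]^3\cap\Z^3$ that is stable under
negation; it contains the origin exactly when $n$ is odd. The three vectors
$a=(a_i)$, $b=(b_i)$, $c=(c_i)$ then lie in $\Z^n_0$, and we put
\[
u=x^a,\qquad v=x^b,\qquad w=x^c,\qquad y=x_1/x_2.
\]
Since $q\le2n^{1/3}$, Proposition~\ref{prop monomials} gives
\begin{equation}\label{eqn small}
h(u),\ h(v),\ h(w)\le14\,n^{1/3}s(f),\qquad 0<h(y)\le s(f).
\end{equation}

\begin{remark}\label{rem planes}
An affine plane contains at most $(2q+1)^2+2$ of the chosen points, which is
less than $n-4$ when $n$ is large. For such $n$ this has two consequences.
First, $a,b,c$ are linearly independent, so $u,v,w$ are multiplicatively
independent. Second, if $|I|\le4$, then $a,b,c$ are pairwise
$I$-inequivalent, and so are $\sigma a,\sigma b,\sigma c$ for every
$\sigma\in G$.
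\end{remark}

\begin{prop}\label{prop generator}
There are absolute constants $n_0$ and $\varepsilon>0$ such that, if
$n\ge n_0$ and $s(f)<\varepsilon n^{-1/3}$, then
\[
L=\Q\bigl(y^j(u+v+w)\bigr)\quad\text{for every } j\in\Z.
\]
\end{prop}
\begin{proof}
Take $n_0>6!+4$ so large that Remark~\ref{rem planes} applies, and take
$14\varepsilon=\min(\varepsilon_2,\dots,\varepsilon_6)$. Suppose that
$\sigma\in G$ fixes $y^j(u+v+w)$. We must show that $\sigma$ is the identity.

Put $I=\{1,2,\sigma(1),\sigma(2)\}$. Then $y$ and $\sigma y$ lie in $F_I$, so
\[
y^j\bigl(x^a+x^b+x^c\bigr)
-(\sigma y)^j\bigl(x^{\sigma a}+x^{\sigma b}+x^{\sigma c}\bigr)=0
\]
is a linear relation over $F_I$. Group its six terms according to the
$I$-equivalence class of the exponent. The terms in one group are
$F_I$-multiples of a single one of the six monomials. By \eqref{eqn small} and
Proposition~\ref{prop independence}, each group has sum zero. By
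Remark~\ref{rem planes}, each group contains at most one term from each
bracket, and hence exactly one. Therefore $\sigma$ permutes the three numbers
$y^ju$, $y^jv$, $y^jw$.

Taking ratios, we see that $\sigma$ permutes the three pairs of vectors
$\pm(b-a)$, $\pm(c-b)$, $\pm(c-a)$ accordingly. Their maximum norms are $3q$,
$4q$ and $7q$, which are distinct. So $\sigma$ preserves each two-element
subset of $\{y^ju,y^jv,y^jw\}$, and thus fixes all three numbers.

In particular $\sigma$ fixes $b-a$. This vector takes the value $3q$ only at
the index $1$, and the value $-3q$ only at the index $2$. Hence $\sigma$ fixes
$y$. It follows that $\sigma$ fixes $u,v,w$, and so also $a,b,c$. Since the
points $(a_i,b_i,c_i)$ are distinct, $\sigma$ is the identity.
\end{proof}

\section{Alternating polynomials of small spread}\label{sec alternating}

We control the discriminant by arranging that a Wronskian is essentially a
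square. This device goes back to Hilbert's construction of alternating
extensions, and was developed by Mestre~\cite{mestre}; see also \cite{serre}.
Our additional requirement is that Lemma~\ref{lem quadrinomial} should apply.

To recognize the Galois group we use Jordan's theorem: a primitive subgroup
of $S_n$ containing a cycle of prime length $\ell\le n-3$ contains $A_n$, see
\cite[Theorem 13.9]{wielandt}.

\begin{lemma}\label{lem jordan}
Let $f\in\Q[x]$ be irreducible of degree $n$ with square discriminant, and let
$\ell$ be a prime with $n/2<\ell\le n-3$. If $f$ has an irreducible factor of
degree $\ell$ over $\Q_\ell$, then $G=A_n$.
\end{lemma}
\begin{proof}
The order of a decomposition group at $\ell$ is divisible by $\ell$. So $G$
contains an element of order $\ell$, which is an $\ell$-cycle because
$\ell>n/2$. A transitive group containing a cycle of prime length greater
than $n/2$ is primitive. Thus $G\supseteq A_n$ by Jordan's theorem, and
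equality holds since the discriminant is a square.
\end{proof}

\begin{prop}\label{prop alternating}
For all large $n$ there is a monic irreducible polynomial $f\in\Q[x]$ of
degree $n$ with Galois group $A_n$ and $s(f)=O(n^{-1/2}\log n)$.
\end{prop}
\begin{proof}
Choose a prime $\ell$ with $0.6n<\ell<0.7n$. If $n$ is odd, we also require
$\ell\equiv-n\pmod4$. For large $n$ this is possible by the prime number
theorem in arithmetic progressions. Note that $\ell\nmid n$. In this proof
$a$ and $b$ denote integers, $v_p$ is the $p$-adic valuation, and $\sim$
denotes equality up to a nonzero rational square.

\smallskip
\emph{Suppose that $n$ is even.} Put $a=n-\ell$, choose a prime $p$ with
$n<p<2n$, and let
\[
f=x^n+\theta\left(\frac{x^{2a}}{n-2a}+\frac{2x^a}{n-a}+\frac1n\right),
\qquad\theta=(-1)^{n/2}np^2.
\]
We have $0<n-2a<\ell$. So the coefficient of $x^a$ has $\ell$-adic valuation
$-1$, and the other three nonzero coefficients are $\ell$-adic units. The
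Newton polygon at $\ell$ therefore has an edge from $(a,-1)$ to $(n,0)$,
which gives an irreducible factor of degree $\ell$ over $\Q_\ell$. The Newton
polygon at $p$ is a single edge from $(0,2)$ to $(n,0)$, so the degree of
every factor of $f$ over $\Q$ is a multiple of $n/2$. As $\ell>n/2$, the
polynomial $f$ is irreducible.

The identity $nf-xf'=\theta(x^a+1)^2$ gives
$x_if'(x_i)=-\theta(x_i^a+1)^2$ at each root. Since $n$ is even and
$\prod x_i=\theta/n$, we get
\[
\disc(f)=(-1)^{n/2}\prod_if'(x_i)\sim(-1)^{n/2}n\theta\sim1.
\]

\smallskip
\emph{Suppose that $n$ is odd.} Put
\[
a=\frac{n-\ell}2,\qquad b=\frac{n+\ell}2,\qquad\lambda=\frac n\ell.
\]
Then $a+b=n$ and $b-a=\ell$, with $b$ even and $a$ odd. Let $p$ be a prime
factor of $n$, and note that $p\nmid a\ell$. Choose $k\ge0$ such that
$v_p(n)-2k\in\{1,2\}$, and put $\theta=\pm a\lambda p^{-2k}$, with a sign to
be chosen below. Let
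\[
P=x^b(x^a+\lambda),\qquad Q=\lambda x^a+1,\qquad
f=P+\theta Q=x^n+\lambda x^b+\theta\lambda x^a+\theta.
\]
We have $v_p(\theta)\in\{1,2\}$ and $v_p(\lambda)\ge1>2a/n$. So the Newton
polygon at $p$ is a single edge from $(0,v_p(\theta))$ to $(n,0)$. As $n$ is
odd, its slope has denominator $n$, and $f$ is irreducible. Since $a<\ell$,
the Newton polygon at $\ell$ has vertices
\[
(0,-1),\quad(a,-2),\quad(b,-1),\quad(n,0).
\]
Its middle edge gives an irreducible factor of degree $\ell$ over $\Q_\ell$.

Using $n+\ell\lambda^2=2b\lambda$, we compute
\[
P'Q-PQ'=x^{b-1}\bigl(b\lambda x^{2a}+(n+\ell\lambda^2)x^a+b\lambda\bigr)
=b\lambda\,x^{b-1}(x^a+1)^2.
\]
At a root of $f$ the left side equals $f'Q$. Since $n$ and $b-1$ are odd and
$\prod x_i=-\theta$, it follows that
\[
\prod_if'(x_i)\prod_iQ(x_i)\sim-b\lambda\theta.
\]
At each root $z$ of $Q$ we have $f(z)=z^b(\lambda-\lambda^{-1})$, and the
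product of these $a$ roots is $-\lambda^{-1}$. Hence
\[
\prod_iQ(x_i)=-\lambda^n\prod_{Q(z)=0}f(z)=-(\lambda^2-1)^a
=-\Bigl(\frac{4ab}{\ell^2}\Bigr)^a\sim-ab.
\]
Thus $\disc(f)\sim(-1)^{(n-1)/2}a\lambda\theta$. This is a square if we give
$\theta$ the sign $(-1)^{(n-1)/2}$.

\smallskip
In both cases Lemma~\ref{lem jordan} shows that $G=A_n$. In both cases the
coefficients of $f$ have height $O(\log n)$, and the two middle exponents lie
between $n/7$ and $6n/7$. The bound on the spread now follows from
Lemma~\ref{lem quadrinomial}.
\end{proof}

\section{Generators of bounded height}\label{sec main}

\subsection{An explicit generator}
We first prove Theorem~\ref{thm intro explicit}, in the following form. The
proof uses only Proposition~\ref{prop monomials} and Lemma~\ref{lem selmer}.

\begin{theorem}\label{thm explicit}
Let $n\ge2$, let $x_1,\dots,x_n$ be the roots of $x^n-x-1$, and put
$q=\lceil\sqrt n\rceil$. For $1\le i\le n$ write $i-1=a_i+qb_i$ with integers
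$0\le a_i,b_i\le q-1$. Then the algebraic integer
\[
\alpha=\prod_{i=1}^nx_i^{a_i}+6\prod_{i=1}^nx_i^{b_i}
\]
generates the splitting field of $x^n-x-1$, and $h(\alpha)\le1+\log7<3$.
\end{theorem}
\begin{proof}
Put $u=x^a$ and $v=x^b$, which are units. The coordinates of $a$ and $b$ lie
in an interval of length $q-1$, and $(q-1)^2\le n-1$. So $\|a^\circ\|$ and
$\|b^\circ\|$ are at most $\frac12\sqrt{n(n-1)}$. By
Proposition~\ref{prop monomials}(i) and Lemma~\ref{lem selmer},
\[
h(u)\le\tfrac12,\qquad h(v)\le\tfrac12.
\]
Hence $h(\alpha)\le h(u)+h(v)+\log7\le1+\log7$.

Suppose that $\sigma\in S_n$ fixes $\alpha$, and put $\gamma=\sigma u/u$.
Then $h(\gamma)\le1$, and
\[
\gamma-1=6\,\frac{v-\sigma v}{u}
\]
is $6$ times an algebraic integer. If $\gamma\ne1$, then taking norms gives
\[
\log6\le\E_\tau\log|\tau\gamma-1|_\infty\le\log2+h(\gamma)\le\log2+1,
\]
which is false since $3>e$. So $\sigma u=u$, and therefore $\sigma v=v$.
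Applying Proposition~\ref{prop monomials}(ii) to the vectors $\sigma a-a$ and
$\sigma b-b$ of $\Z^n_0$, we find that $\sigma$ fixes $a$ and $b$. The pairs
$(a_i,b_i)$ are distinct, so $\sigma$ is the identity.
\end{proof}

\begin{remark}
The number of monomials cannot be reduced. By the theorem of
Amoroso~\cite{amoroso} recalled in the introduction, a single monomial in the
$x_i$ that generates this field has height at least $n^{1/2-o(1)}$.
\end{remark}

\subsection{Prescribing the limit}
By Lemma~\ref{lem selmer} and Proposition~\ref{prop alternating}, there are
polynomials satisfying the hypothesis of the next theorem with group $S_n$,
and also with group $A_n$. It therefore implies
Theorem~\ref{thm intro limits}.

\begin{theorem}\label{thm limits}
For all large $n$, let $f_n\in\Q[x]$ be a monic irreducible polynomial of
degree $n$ whose Galois group contains $A_n$, and suppose that
$n^{1/3}s(f_n)\to0$. Then for every real $t\ge7\zeta(3)/2\pi^2$ there are
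generators $\alpha_n$ of the splitting fields of the $f_n$ with
$h(\alpha_n)\to t$.
\end{theorem}
\begin{proof}
Let $u_n,v_n,w_n,y_n$ be the elements attached to $f_n$ in
Section~\ref{subsec three}, and put $\beta_n=u_n+v_n+w_n$. By
Proposition~\ref{prop generator}, for large $n$ all the numbers
$y_n^j\beta_n$ generate the splitting field. By \eqref{eqn small}, the heights
of $u_n,v_n,w_n,y_n$ tend to zero.

We first compute the limit of $h(\beta_n)$. Consider the bounded continuous
function
\[
\Phi(z_1,z_2,z_3)=\min\bigl(\log^+|z_1+z_2+z_3|,\ \log3\bigr)
\]
on $(\C^\times)^3$. It satisfies
\[
0\le\log^+|z_1+z_2+z_3|-\Phi(z_1,z_2,z_3)\le\sum_{i=1}^3\log^+|z_i|.
\]
At a finite place we have
$\log^+|z_1+z_2+z_3|_p\le\sum_i\log^+|z_i|_p$. Averaging over the Galois
group and summing over the places gives
\[
0\le h(\beta_n)-\E_\sigma\Phi(\sigma u_n,\sigma v_n,\sigma w_n)
\le h(u_n)+h(v_n)+h(w_n).
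\]
For large $n$, the point $(u_n,v_n,w_n)$ lies in no proper algebraic subgroup
of $\Gm^3$, by Remark~\ref{rem planes}. On the unit torus $\Phi$ equals
$\log^+|z_1+z_2+z_3|$. So Theorem~\ref{thm bilu} and \eqref{eqn smyth} show
that
\[
h(\beta_n)\longrightarrow\frac{7\zeta(3)}{2\pi^2}\le t.
\]

Now fix a large $n$. Since $h(y_n)>0$, the height of $y_n^j\beta_n$ tends to
infinity with $j$. It changes by at most $h(y_n)$ when $j$ increases by one.
Let $j_n\ge0$ be the least integer with $h(y_n^{j_n}\beta_n)\ge t$, and put
$\alpha_n=y_n^{j_n}\beta_n$. Then
\[
t\le h(\alpha_n)\le\max\bigl(h(\beta_n),\ t+h(y_n)\bigr),
\]
and the right side tends to $t$.
\end{proof}

\end{document}
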